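\documentclass[11pt,twoside]{amsart}

\usepackage{amsfonts}

\title[Reynolds ideals and traces]{Generalised Reynolds ideals\\
and the trace on a tilting complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}[Lemma]{Claim}
\newtheorem{Rem1}{Remark}[section]
\newenvironment{Rem}{\begin{Rem1}\rm}{\end{Rem1}}

\newcommand{\lra}{\longrightarrow}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rad}{rad}
\newcommand{\finbox}{\hfill{\vrule height5pt width5pt depth0pt}\par\medskip}

\begin{document}

\begin{abstract}
Zimmermann proved that derived equivalent symmetric algebras over an
algebraically closed field of positive characteristic admit an
isomorphism of their centres which preserves K\"ulshammer's ideals
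$T_nA^\perp$. We give a short and elementary proof. The alternating
trace of endomorphisms of a one-sided tilting complex over $A$ takes
every value in $A$ modulo commutators, and the theorem follows from this
by counting dimensions.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a finite dimensional symmetric algebra over an algebraically
closed field $k$ of characteristic $p>0$, with centre $ZA$ and
symmetrising form $(\;,\;)$. Write $KA$ for the additive span of the
commutators in $A$, and $T_nA$ for the space of those $x\in A$ for which
$x^{p^n}$ lies in $KA$. The orthogonal spaces $T_nA^\perp$ are ideals of
$ZA$, the generalised Reynolds ideals of K\"ulshammer~\cite{Kuel}.
H\'ethelyi, Horv\'ath, K\"ulshammer and Murray proved their Morita
invariance and asked whether they are derived invariants
\cite[Question 5.4]{HHKM}. Zimmermann showed that they are
\cite[Theorem 1]{Zim}, and our purpose is to give a simpler proof of his
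theorem.

The proof in \cite{Zim} replaces the given equivalence by the tensor
product with a two-sided tilting complex. It then passes to derived
categories of bimodules and follows the dual of $A$ and the $p$-power map
through this second equivalence. K\"onig, Liu and Zhou \cite{KLZ} approach
the result by transfer maps in Hochschild (co)homology, which are again
attached to bimodules. Volkov and Zvonareva \cite{VZ} define ideals in the
graded centre of the homotopy category of projective modules and pull them
back to Hochschild cohomology, where they recover $T_nA^\perp$ in degree
$0$. For this they need the derived invariance of Hochschild cohomology
and its compatibility with the map to the graded centre. So in each case
the isomorphisms are supplied by a general theory, and their compatibility
with further structure has to be verified afterwards.

We proceed in the opposite order. If $B$ is derived equivalent to $A$,
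then $B$ is the endomorphism ring of a complex $T$ of projective
$A$-modules. Multiplication on $T$ gives a map $\varphi:ZA\lra ZB$, and the
alternating trace gives a map $\tau:B/KB\lra A/KA$. The compatibilities of
these maps are identities between matrices. The only real point is that
$\tau$ is surjective, which we prove by making an endomorphism triangular
up to homotopy. A dimension count then shows that both maps are bijective.
We use no two-sided tilting complexes, no Hochschild theory and no
comparison of symmetrising forms. Neither Rickard's Morita theorem nor the
derived invariance of the centre \cite{Ri1} is assumed.

The tools themselves are known. The trace is due to Hattori \cite{Hattori}
and Stallings \cite{Stallings}, and Lenzing \cite{Lenzing} applied its
alternating sums to projective resolutions. It is the degree $0$ case of
the transfer, whose compatibility with $p$-th powers is used in \cite{LZZ}
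and \cite{KLZ}. The description of $T_nA^\perp$ as an annihilator is found
in \cite{VZ}. Our induction over truncations is of the kind which Bondarko
\cite[Section 5.4]{Bondarko} uses for endomorphisms in categories with a
weight structure. What is added here is the observation that the
surjectivity of $\tau$, obtained in this way, already implies the whole
theorem.

Section~\ref{reminder} collects the facts on traces and complexes that we
need, and Section~\ref{interpreting} removes the bilinear form from the
definition of $T_nA^\perp$. Theorem~\ref{main} is stated and proved in
Section~\ref{invariance}.

\section{A reminder on commutators, complexes and traces}
\label{reminder}

In this section $A$ is any finite dimensional $k$-algebra. Modules are
finitely generated right modules, and $D^b(A)$ is their bounded derived
category. The choice of side is harmless, since $ZA$, $KA$, $T_nA$ and
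$T_nA^\perp$ do not change when $A$ is replaced by $A^{op}$.

As Brauer \cite{Brauer} observed, $x\mapsto x^p$ induces an additive map
from $A/KA$ to itself. Indeed, the mixed words in $(x+y)^p$ fall into
orbits of length $p$ under cyclic permutation, the words of an orbit are
congruent modulo $KA$, and $(xy)^p-(yx)^p$ is a commutator. The kernel of
the $n$-th iterate of this map is $T_nA/KA$. It is a $ZA$-submodule of
$A/KA$, because $(zx)^p=z^px^p$ for central $z$.

Let $\cP(A)$ be the homotopy category of bounded complexes of projective
modules, with differentials $d_i:X_i\lra X_{i-1}$. It is a full
triangulated subcategory of $D^b(A)$. Up to isomorphism its objects are
the $X$ such that, for each $Y\in D^b(A)$, one has $\Hom(X,Y[i])=0$ for
large $i$. This condition is clearly necessary. It is sufficient because
$\Hom(X,(A/\rad A)[i])=\Hom_A(P_i,A/\rad A)$ for a minimal projective
resolution $P$ of $X$. Hence a triangle equivalence $D^b(B)\simeq D^b(A)$
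induces a triangle equivalence $\cP(B)\simeq\cP(A)$.

Let $f$ be an endomorphism of a projective module $P$, and choose $Q$ with
$P\oplus Q\simeq A^m$. The trace $\tr(f)\in A/KA$ is the class of the sum
of the diagonal entries of the matrix $f\oplus 0$. It is independent of
the choices and $ZA$-linear in $f$. It satisfies $\tr(fg)=\tr(gf)$ whenever
both composites are defined, and the trace of a block matrix is the sum of
the traces of its diagonal blocks (cf.\ \cite{Hattori,Stallings}). For a
chain endomorphism $f$ of $X\in\cP(A)$ put
$$\tau(f):=\sum_i(-1)^i\tr(f_i)\in A/KA.$$

\begin{Lemma}\label{trace}
This defines a $ZA$-linear map $\tau:\End_{\cP(A)}(X)\lra A/KA$ with
$\tau(f^p)=\tau(f)^p$. Moreover, $\tau(uv)=\tau(vu)$ for all morphisms
$u:X\lra Y$ and $v:Y\lra X$ in $\cP(A)$.
\end{Lemma}

\noindent{\bf Proof:}
In $\tau(dh+hd)$ the equal terms $\tr(d_{i+1}h_i)$ and $\tr(h_id_{i+1})$
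occur with opposite signs, so $\tau$ vanishes on null-homotopic maps.
Linearity and the last formula hold degree by degree. Since the $p$-power
map on $A/KA$ is additive, it remains to show $\tr(f^p)=\tr(f)^p$ for a
matrix $f\in M_m(A)$. Both sides are additive in $f$, by Brauer's
observation for $M_m(A)$ and for $A$. So we may suppose that $f$ has a
single non zero entry $a$. Then both sides equal $a^p$ if this entry is on
the diagonal, and $0$ otherwise.
\finbox

\section{Interpreting $T_nA^\perp$}
\label{interpreting}

\begin{Lemma}\label{ann}
Let $A$ be symmetric. Then $\dim ZA=\dim A/KA$, the $ZA$-module $A/KA$ is
faithful, and
$$T_nA^\perp=\Ann_{ZA}(T_nA/KA).$$
\end{Lemma}

\noindent{\bf Proof:}
The identity $(z,ab-ba)=(za-az,b)$ shows that $KA^\perp=ZA$. This gives the
dimension formula and $ZA^\perp=KA$. Let $M$ be a $ZA$-submodule of $A$
containing $KA$. Then $M^\perp\subseteq ZA$, and for $z\in ZA$ we have
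$$zM\subseteq KA\iff(zM,ZA)=0\iff(z,M\cdot ZA)=0\iff z\in M^\perp.$$
Hence $M^\perp=\Ann_{ZA}(M/KA)$. Now take $M=A$ and $M=T_nA$.
\finbox

\section{Passing through a derived equivalence}
\label{invariance}

We are ready to prove Zimmermann's theorem.

\begin{Theorem}\label{main}
Let $A$ and $B$ be finite dimensional symmetric algebras over an
algebraically closed field $k$ of characteristic $p>0$, and suppose that
the triangulated categories $D^b(A)$ and $D^b(B)$ are equivalent. Then
some ring isomorphism $\varphi:ZA\lra ZB$ satisfies
$\varphi(T_nA^\perp)=T_nB^\perp$ for every $n\geq 0$. If the equivalence
is $k$-linear, then so is $\varphi$.
\end{Theorem}

\begin{Rem}
It is enough to suppose that one of the two algebras is symmetric; see
Remark~\ref{onlyone}.
\end{Rem}

\noindent{\bf Proof:}
By Section~\ref{reminder} we have a triangle equivalence
$F:\cP(B)\lra\cP(A)$. Put $T:=F(B)$, and use $F$ to identify the ring
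$B=\End_B(B)$ with $\End_{\cP(A)}(T)$. Multiplication on $T$ by an element
of $ZA$ commutes with every endomorphism of $T$, and so defines a ring
homomorphism $\varphi:ZA\lra ZB$. By Lemma~\ref{trace} the trace on $T$
induces an additive map $\tau:B/KB\lra A/KA$ with
$$\tau(\varphi(z)b)=z\,\tau(b)\qquad\mbox{and}\qquad\tau(b^p)=\tau(b)^p
\leqno(\dagger)$$
for all $z\in ZA$ and $b\in B/KB$. We shall show that $\tau$ and $\varphi$
are bijective.

For $X\in\cP(A)$ let $S(X)\subseteq A/KA$ be the subspace formed by the
traces $\tau(f)$ of the endomorphisms $f$ of $X$. As $\tau(uv)=\tau(vu)$,
it depends only on the isomorphism class of $X$. From the definition of
$\tau$ we get
$$S(X[1])=S(X),\qquad S(X\oplus Y)=S(X)+S(Y),\qquad S(A)=A/KA.$$

\begin{Claim}\label{triangle}
Let $U\lra X\lra V\lra U[1]$ be a distinguished triangle in $\cP(A)$ with
$\Hom_{\cP(A)}(U,V)=0$. Then $S(X)\subseteq S(U)+S(V)$.
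\end{Claim}

\noindent{\bf Proof:}
We may replace $X$ by the mapping cone of $V[-1]\lra U$. Then
$X_i=U_i\oplus V_i$, and the inclusion $\iota:U\lra X$ and the projection
$\pi:X\lra V$ are chain maps. Let $f$ be a chain endomorphism of $X$. By
hypothesis $\pi f\iota=dh+hd$ for some homotopy $h$ from $U$ to $V$. Let
$H$ be the homotopy on $X$ whose only non zero block is $h$, so that
$\pi H\iota=h$. The chain map $g:=f-dH-Hd$ then satisfies
$$\pi g\iota=\pi f\iota-dh-hd=0.$$
Thus $g$ preserves the subcomplex $U$, and its diagonal blocks are chain
endomorphisms $g_U$ of $U$ and $g_V$ of $V=X/U$. Hence
$\tau(f)=\tau(g)=\tau(g_U)+\tau(g_V)$.
\finbox

\begin{Claim}\label{onto}
The map $\tau:B/KB\lra A/KA$ is surjective.
\end{Claim}

\noindent{\bf Proof:}
We show that $S(FY)\subseteq S(T)$ for all $Y\in\cP(B)$, by induction on
the number of non zero components of $Y$. If there is at most one, then
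$FY$ is a shift of a direct summand of some $T^m$, and
$S(FY)\subseteq S(T^m)=S(T)$. Otherwise the non zero component of lowest
degree is a subcomplex $U$ of $Y$, and we have a distinguished triangle
$U\lra Y\lra V\lra U[1]$ with $V=Y/U$. The complexes $U$ and $V$ live in
disjoint sets of degrees, so $\Hom(FU,FV)\simeq\Hom(U,V)=0$.
Claim~\ref{triangle} and the induction hypothesis give
$$S(FY)\subseteq S(FU)+S(FV)\subseteq S(T).$$
Choosing $Y$ with $FY\simeq A$ we obtain $S(T)=A/KA$.
\finbox

\begin{Claim}\label{bijective}
The maps $\tau$ and $\varphi$ are bijective.
\end{Claim}

\noindent{\bf Proof:}
Suppose first that $F$ is $k$-linear, so that $\tau$ and $\varphi$ are
$k$-linear too. Claim~\ref{onto} gives $\dim B/KB\geq\dim A/KA$, and a
quasi-inverse of $F$ gives the opposite inequality. So $\tau$ is
bijective. If $\varphi(z)=0$, then by $(\dagger)$ the element $z$
annihilates $\tau(B/KB)=A/KA$, and $z=0$ by Lemma~\ref{ann}. So $\varphi$
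is injective. It is bijective since, by the same lemma,
$$\dim ZA=\dim A/KA=\dim B/KB=\dim ZB.$$

If $F$ is not $k$-linear, let $k$ act on $B=\End_{\cP(A)}(T)$ through
$\varphi$. Then $B$ is still finite dimensional, and $\tau$ and $\varphi$
are linear. The dimensions of $ZB$ and $B/KB$ are unchanged: as $k$ is
algebraically closed, for either action they are the lengths of these
$ZB$-modules. Hence the same count applies.
\finbox

We can now conclude. By the second formula in $(\dagger)$, the bijection
$\tau$ carries the kernel of the $p^n$-power map on $B/KB$ onto the kernel
of the $p^n$-power map on $A/KA$. That is,
$$\tau(T_nB/KB)=T_nA/KA.$$
By the first formula, $z\in ZA$ therefore annihilates $T_nA/KA$ if and
only if $\varphi(z)$ annihilates $T_nB/KB$. Since $\varphi$ is bijective,
Lemma~\ref{ann} gives $\varphi(T_nA^\perp)=T_nB^\perp$.
\finbox

\begin{Rem}\label{onlyone}
An algebra $B$ derived equivalent to a symmetric algebra $A$ is known to
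be symmetric \cite[Corollary 5.3]{Ri2}. The trace shows this as well.
Consider the linear form $t(a):=(a,1)$ on $A/KA$. The pairing $t(\tr(fg))$
between $\Hom_A(P,Q)$ and $\Hom_A(Q,P)$ is non degenerate for $P=Q=A$, and
hence for all projective $P$ and $Q$. So $t(\tau(fg))$ is a non degenerate
pairing between the degrees $i$ and $-i$ of the endomorphism complex of
$T$. Since $\tau$ vanishes on boundaries, the differential is self-adjoint
up to sign. The pairing therefore induces a non degenerate form on the
homology in degree $0$, which is $B$, and this form is associative and
symmetric. It does not matter which of the two actions of $k$ on $B$ is
used. For both, the bimodule $\Hom_k(B,k)$ is isomorphic to
$\Hom_{ZB}(B,I)$, where $I$ is the injective hull of the $ZB$-module
$ZB/\rad ZB$.
\end{Rem}

\begin{Rem}
For $k$-linear equivalences the proof of Theorem~\ref{main} is valid over
every field of characteristic $p$. Moreover, symmetry was not used to show
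that $\tau$ is bijective and maps $T_nB/KB$ onto $T_nA/KA$. So we also
recover the derived invariance of the codimension of $T_nA$ for arbitrary
finite dimensional algebras, which Bessenrodt, Holm and Zimmermann
\cite{BHZ} obtained by means of trivial extensions.
\end{Rem}

\end{document}
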